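# First passage time and entropy production: the exact range of acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-passage time of a stationary Markov system is related to the entropy that the system produces. Jump processes on arbitrary finite networks and diffusions in any dimension are treated, at any distance from equilibrium. Let $\bar T$ be the mean time to pass from one set of states to another and back. Let $T_0$ be this time in the equilibrium system with the same stationary distribution and kinetic coefficients, and let $\sigma$ be the entropy production rate. It is proved that $T_0\tanh z/z\le\bar T\le T_0$, where $z=\sqrt{\sigma T_0}/2$. Every value in this interval occurs, and the uniformly driven ring attains the lower end. Equivalently, the least entropy per round trip that accelerates the passage by the factor $\zeta\coth\zeta$ is exactly $4\zeta\tanh\zeta$. The proof derives a Riccati inequality for the passage rate as a function of the thermodynamic force. It also gives a bound on the Laplace transform of the first-passage distribution, the range of the one-way times, and an optimal estimate of hidden dissipation from one observed coordinate.

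## 1. Introduction

The duration of a chemical reaction, a conformational change or an escape from a metastable state is a first-passage time (*FPT*): the moment when a random process first enters a given set [1, 2]. Nonconservative forces can shorten this time, but they produce entropy. This paper determines how much acceleration a given amount of entropy permits.

In [3] Ryazanov treated *FPT* as a thermodynamic parameter. Its density $f(t)$ is replaced by $f_\gamma=e^{-\gamma t}f/Z_\gamma$, where $Z_\gamma$ is the Laplace transform of $f$. The mean $\bar T_\gamma=-\partial_\gamma\ln Z_\gamma$ is then expressed through an entropy change $\Delta$ by solving the first equality in

$$\Delta=-\gamma\bar T_\gamma-\ln Z_\gamma=\int f_\gamma\ln(f_\gamma/f)\,dt. \tag{1}$$

The second equality shows that $\Delta$ is the relative entropy of two *FPT* distributions. Its identification with a physical entropy change is an additional assumption. Several limitations are listed in [3]: $\Delta$ is known only approximately, $Z_\gamma$ must be given, the processes are one-dimensional, and the admissible distance from equilibrium is unknown.

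Inequalities that contain the physical entropy production have been obtained for the *FPT* of currents [4–6], for *FPT* fluctuations in Markov chains [7], and for waiting times in hidden states [8]. In [9] the amplification of a transition rate was bounded by an exponential of the dissipated heat, under conditions on the dynamical activity. Further thermodynamic constraints on the speed-up were derived in [10], and the sensitivity of the mean *FPT* to changes of the rates was bounded in [11].

A change of the potential can alter *FPT* arbitrarily without any stationary dissipation. To isolate the effect of dissipation, one compares the driven system with the equilibrium system that has the same stationary distribution. Let $\bar T$ and $T_0$ be their mean round-trip times between two sets. Put $z=\frac12\sqrt{\sigma T_0}$, where $\sigma$ is the entropy production rate ($k_B=1$).

In [12–14] it was shown that $\bar T\le T_0$, and a corresponding comparison of Laplace transforms is given in [15]. In [13] the ratio $T_0/\bar T$ is bounded above by the sector constant of the generator, which $\sigma$ does not determine. In [16] the shortening of correlation times was bounded by $\sigma$ (see [17] for jump processes). The estimate used there, applied to the round-trip time, gives $T_0/\bar T\le1+z^2$. In heat transport through a stirred layer, $T_0/\bar T$ corresponds to the Nusselt number and $2z$ to the Péclet number. The bound of [18] then reads $T_0/\bar T\le1+z$, and its linear growth is of the correct order [19].

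The aim of this work is the exact relation. We prove that

$$1\le \frac{T_0}{\bar T}\le z\coth z, \tag{2}$$

and that every value allowed by (2) occurs, for every $z$. Since $z\coth z<\min(1+z^2/3,\;1+z)$ for $z>0$, both preceding estimates are strictly improved. For example, they require an entropy of at least 2 per round trip to halve the time, whereas the true minimum is about 7.33.

Several tools are borrowed. The formula for the passage rate belongs to transition path theory [20–22]. The half-sum and half-difference of the direct and adjoint solutions are used in [12, 13, 19, 23], and the dependence of transport on the amplitude of a flow is studied in [24]. To my knowledge, the sharp estimate (17), the Riccati inequality (18) and the resulting upper bounds are new.

Section 2 defines the processes and puts jumps and diffusion into one form. Section 3 derives (2) and the bound for the Laplace transform. Section 4 shows that the bounds are attained and gives two applications. Section 5 contains conclusions and limitations. One-way times are treated in Appendix A.

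## 2. Stationary flows, entropy production and *FPT*

We consider two classes of stationary Markov processes $X(t)$.

The first class consists of diffusions with smooth coefficients and a positive definite diffusion matrix $D(x)$. The state space is a $d$-dimensional torus, or a smooth bounded connected domain with conormal reflection at the walls. If $p$ is the stationary density and $pV$ the stationary current, the generator is

$$Lf=p^{-1}\operatorname{div}(pD\operatorname{grad}f)+V\cdot\operatorname{grad}f,\qquad \operatorname{div}(pV)=0. \tag{3}$$

We write $\nabla f=D^{1/2}\operatorname{grad}f$ and $\langle f\rangle=\int fp\,dx$, and we call $F=D^{-1/2}V$ the thermodynamic force. The entropy production rate is $\sigma=\langle|F|^2\rangle$ [25]. The *reference process* has the same $p$ and $D$, with $V=0$.

The second class consists of irreducible jump processes on a finite set, with rates $W_{ij}$ from $i$ to $j$ and stationary probabilities $p_i$. Every link can be crossed in both directions. The fluxes, currents, forces and kinetic coefficients are

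$$n_{ij}=p_iW_{ij},\qquad J_{ij}=n_{ij}-n_{ji},\qquad F_{ij}=\ln\frac{n_{ij}}{n_{ji}},\qquad c_{ij}=\frac{J_{ij}}{F_{ij}}, \tag{4}$$

with $c_{ij}=n_{ij}$ when $F_{ij}=0$. Thus $c_{ij}$ is the logarithmic mean of the two fluxes, the Onsager coefficient of [26, 27]. Here $\sigma=\sum_{\rm links}c_{ij}F_{ij}^2$, and the reference process has the rates $c_{ij}/p_i$. The references built from the arithmetic and geometric means of the fluxes are also covered below.

Let $A$ and $B$ be disjoint nonempty sets of states. For a diffusion they are closures of smooth open sets away from the walls; in one dimension they may be points. A passage from $A$ to $B$ begins when the trajectory enters $A$ after a visit to $B$, and ends at the next entrance into $B$. Let $\bar T_{AB}$ and $\bar T_{BA}$ be the long-run mean durations of the passages in the two directions, and put $\bar T=\bar T_{AB}+\bar T_{BA}$. When $A$ and $B$ are single states, these are the ordinary mean *FPT*s.

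Let $h(x)$ be the probability of reaching $B$ before $A$ from $x$. The passage rate $k=1/\bar T$ in the two classes is [20–22]

$$k=\langle|\nabla h|^2\rangle,\qquad k=\tfrac12\sum_{i,j}n_{ij}(h_j-h_i)^2. \tag{5}$$

We recall the reason. Put $\Gamma=2|\nabla h|^2$, or $\Gamma_i=\sum_jW_{ij}(h_j-h_i)^2$. We have $h=0$ on $A$ and $Lh=0$ between the sets. Hence during a passage from $A$ to $B$ the process $h^2(X)$ goes from 0 to 1 with drift $\Gamma(X)$. The same holds for $(1-h(X))^2$ during the return. The number of completed passages therefore differs from $\int_0^t\Gamma(X)\,ds$ by a bounded term and a martingale of variance $O(t)$. The ergodic theorem gives (5).

For the reference process, the Dirichlet principle gives

$$k_0=\frac1{T_0}=\min_g\langle|\nabla g|^2\rangle,\qquad k_0=\min_g\sum_{\rm links}c_{ij}(g_j-g_i)^2, \tag{6}$$

where $g=0$ on $A$ and $g=1$ on $B$.

To treat both classes together, replace each link of a network by a segment $0\le s\le1$ directed from $i$ to $j$. Functions are now defined on the segments and are continuous at the vertices. The sets $A$ and $B$ still consist of vertices. Put

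$$\nabla f=\frac{df}{ds},\qquad F=F_{ij}\ \text{on the segment},\qquad\langle f\rangle=\sum_{\rm links}c_{ij}\int_0^1f\,ds. \tag{7}$$

The normalization of the brackets will play no role. In both classes $F$ is bounded and $\nabla$ obeys the chain rule. The definition of $\sigma$ and the conservation of the stationary current give

$$\sigma=\langle|F|^2\rangle,\qquad\langle F\cdot\nabla f\rangle=0,\qquad\langle fF\cdot\nabla g\rangle=-\langle gF\cdot\nabla f\rangle. \tag{8}$$

We switch the force on gradually. For real $\lambda$, put $\nu=\lambda F$ and

$$E_\lambda(f,g)=\langle\nabla f\cdot\nabla g\rangle+\langle f\,\nu\cdot\nabla g\rangle. \tag{9}$$

Among the functions that are square integrable together with their gradient, let $H_0$ consist of those that vanish on $A\cup B$. Let $H_1$ consist of those equal to $-1$ on $A$ and to $+1$ on $B$. By (8), $E_\lambda(f,f)=\langle|\nabla f|^2\rangle$. The Poincaré inequality on $H_0$ and the Lax–Milgram lemma then give unique $u,v\in H_1$, depending smoothly on $\lambda$, such that

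$$E_\lambda(u,f)=0,\qquad E_\lambda(f,v)=0\qquad\text{for all }f\in H_0. \tag{10}$$

Reversal of the force exchanges $u$ and $v$. The choice $f=(u-1)_+$ gives $\langle|\nabla f|^2\rangle=0$, so $u\le1$. The same argument gives $|u|\le1$ and $|v|\le1$.

Two elements of $H_1$ differ by an element of $H_0$. We may therefore define $k(\lambda)$ by

$$4k(\lambda)=E_\lambda(u,g)=E_\lambda(g,v)=\langle|\nabla u|^2\rangle=\langle|\nabla v|^2\rangle\qquad\text{for every }g\in H_1, \tag{11}$$

since all these expressions equal $E_\lambda(u,v)$.

It remains to check that $k(1)=1/\bar T$ and $k(0)=1/T_0$. For a diffusion, the first equation of (10) at $\lambda=1$ is the weak form of $Lu=0$. Hence $u=2h-1$, and (5) applies.

For a network, (10) at $\lambda=1$ says that $u'+F_{ij}u$ is constant on each segment. Solving this equation with the end values $u_i,u_j$ gives the Scharfetter–Gummel flux [28]

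$$c_{ij}(u'+F_{ij}u)=n_{ij}u_j-n_{ji}u_i. \tag{12}$$

Since $\sum_jn_{ij}=\sum_jn_{ji}$, it follows that

$$E_1(u,f)=\sum_{\rm links}(n_{ij}u_j-n_{ji}u_i)(f_j-f_i)=-\sum_{i,j}f_i\,n_{ij}(u_j-u_i).$$

Thus $u_i=2h_i-1$ at the vertices, and the choice $f=u$ gives four times the sum in (5). In both classes the case $\lambda=0$ is (6). The replacement of links by segments therefore preserves $\bar T$, $T_0$ and $\sigma$ exactly.

## 3. Thermodynamic relations for the mean *FPT* and the Laplace transform

Introduce the parts of $u$ that are even and odd under time reversal:

$$\xi=\frac{u+v}2\in H_1,\qquad\eta=\frac{u-v}2\in H_0,\qquad I=\langle|\nabla\eta|^2\rangle.$$

The last equality in (11) gives $\langle\nabla\xi\cdot\nabla\eta\rangle=0$. Together with $E_\lambda(u,\eta)=0$ and (8), this yields

$$4k=\langle|\nabla\xi|^2\rangle+I,\qquad I=-\langle\xi\,\nu\cdot\nabla\eta\rangle=\langle\eta\,\nu\cdot\nabla\xi\rangle. \tag{13}$$

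The quantity $I$ measures the response of the rate to the force. Indeed, by (11),

$$4k(\lambda)-4k(\mu)=E_\lambda(u_\lambda,v_\mu)-E_\mu(u_\lambda,v_\mu)=(\lambda-\mu)\langle u_\lambda F\cdot\nabla v_\mu\rangle.$$

Letting $\mu\to\lambda$ and using (8) and (13), we find

$$4\lambda k'(\lambda)=\langle u\,\nu\cdot\nabla v\rangle=2I. \tag{14}$$

In particular, $k(\lambda)\ge k_0$ for $\lambda\ge0$.

The central step is a sharp bound on $I$ in terms of the entropy production. It follows from two identities.

The first identity states that, for every smooth function $\varphi$ on $[-1,1]$,

$$\langle\eta\,\varphi(u)|\nabla u|^2\rangle=0,\qquad\langle\eta\,\varphi(v)|\nabla v|^2\rangle=0. \tag{15}$$

To prove it, choose $G$ with $G''=\varphi$ and $G(\pm1)=0$. Both $G(u)$ and $\eta G'(u)$ belong to $H_0$. By the chain rule and (8),

$$0=E_\lambda(u,\eta G'(u))=\langle\eta\,\varphi(u)|\nabla u|^2\rangle+E_\lambda(G(u),\eta).$$

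Now $E_\lambda(G(u),v)=0$ by (10). Also $\langle G(u)\,\nu\cdot\nabla u\rangle=0$ by (8), so $E_\lambda(G(u),u)=E_\lambda(u,G(u))=0$. Therefore $E_\lambda(G(u),\eta)=0$, which proves the first equality in (15). Reversal of the force gives the second.

The second identity is algebraic. Put

$$R=2\eta\nabla\xi-\xi\nabla\eta,\qquad w=uv=\xi^2-\eta^2,\qquad\kappa=1-\xi^2-\eta^2,$$

$$\delta=(1-u^2)(1-v^2)=(1+w)^2-4\xi^2=(1-w)^2-4\eta^2=\kappa^2-4\xi^2\eta^2.$$

For any two functions with $|u|<1$ and $|v|<1$,

$$3|\nabla\eta|^2+2\eta\left(\frac{u|\nabla u|^2}{1-u^2}-\frac{v|\nabla v|^2}{1-v^2}\right)-\frac{|R|^2}{1-\eta^2}=\frac{(3-w)\,|2\xi\eta\nabla\xi+\kappa\nabla\eta|^2}{\delta\,(1-\eta^2)}\ \ge0. \tag{16}$$

To verify it, write $\alpha=2\eta\nabla\xi$ and $\beta=\nabla\eta$, so that $R=\alpha-\xi\beta$. We have

$$\frac u{1-u^2}-\frac v{1-v^2}=\frac{2\eta(1+w)}\delta,\qquad\frac u{1-u^2}+\frac v{1-v^2}=\frac{2\xi(1-w)}\delta.$$

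The middle term on the left of (16) is therefore

$$\delta^{-1}\left[(1+w)|\alpha|^2+4\xi(1-w)\,\alpha\cdot\beta+4\eta^2(1+w)|\beta|^2\right].$$

Multiply (16) by $\delta(1-\eta^2)$ and compare the coefficients of $|\alpha|^2$, $2\xi\,\alpha\cdot\beta$ and $|\beta|^2$. The required equalities are

$$\begin{aligned}(1+w)(1-\eta^2)-\delta&=(3-w)\,\xi^2,\\ 2(1-w)(1-\eta^2)+\delta&=(3-w)\,\kappa,\\ (3-w-4\eta^2)\,\delta+4\eta^2(1+w)(1-\eta^2)&=(3-w)\,\kappa^2.\end{aligned}$$

The first follows from $1-\eta^2=1+w-\xi^2$ and $\delta=(1+w)^2-4\xi^2$. The second follows from $\delta=(1-w)^2-4\eta^2$ and $\kappa=1-w-2\eta^2$. By the first, the left side of the third equals $(3-w)(\delta+4\xi^2\eta^2)=(3-w)\kappa^2$. This proves (16).

The solutions of (10) reach the values $\pm1$, so we apply (16) to $\theta u$ and $\theta v$ with $0<\theta<1$. On averaging, the middle term vanishes by (15) with $\varphi(x)=x/(1-\theta^2x^2)$. What remains is

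$$\left\langle\frac{|R|^2}{1-\theta^2\eta^2}\right\rangle\le\frac{3I}{\theta^2}.$$

On the other hand, $\langle\nu\cdot R\rangle=3I$ by (13). The Cauchy–Schwarz inequality gives

$$9I^2\le\frac{3I}{\theta^2}\,\langle(1-\theta^2\eta^2)|\nu|^2\rangle.$$

Dividing by $3I$ and letting $\theta\to1$, we obtain

$$3I+\langle\eta^2|\nu|^2\rangle\le\lambda^2\sigma. \tag{17}$$

If $I=0$, then $\eta=0$ and (17) holds trivially.

We now compare the driven system with the reference system. Let $u_0$ be the solution of (10) at $\lambda=0$. Averaging the two expressions in (11) with $g=u_0$ gives

$$4k=\langle(\nabla\xi+\eta\nu)\cdot\nabla u_0\rangle.$$

Since $\langle|\nabla u_0|^2\rangle=4k_0$, the Cauchy–Schwarz inequality, (13) and (17) imply

$$\frac{4k^2}{k_0}\le\langle|\nabla\xi+\eta\nu|^2\rangle=4k+I+\langle\eta^2|\nu|^2\rangle\le4k-2I+\lambda^2\sigma.$$

Substitution of (14) leaves a closed Riccati inequality for the rate:

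$$\lambda k'(\lambda)\le k-\frac{k^2}{k_0}+\frac{\lambda^2\sigma}4. \tag{18}$$

Put $y=k/k_0$ and $z^2=\sigma/4k_0$. Then $\lambda y'\le y-y^2+\lambda^2z^2$ and $y(0)=1$. The function $Y=\lambda z\coth(\lambda z)$ satisfies the corresponding equation, with $Y(0)=1$. Hence

$$\lambda\,(y-Y)'\le(y-Y)(1-y-Y).$$

The last factor is negative, because $y\ge1$ and $Y\ge1$. Thus $y-Y$ starts at zero and decreases wherever it is positive, so it is never positive for $\lambda\ge0$. At $\lambda=1$ we obtain the main result.

*For every process of Section 2 and every pair of sets $A$, $B$,*

$$\boxed{\;T_0\,\frac{\tanh z}{z}\le\bar T\le T_0,\qquad z=\tfrac12\sqrt{\sigma T_0}\;} \tag{19}$$

The left side equals $2\sqrt{T_0/\sigma}\,\tanh(\sqrt{\sigma T_0}/2)$, which increases with $T_0$. The lower bound therefore remains true when $T_0$ is replaced, also inside $z$, by any smaller time. Every trial function in (6) supplies such a time, so no *FPT* distribution has to be known.

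In particular, (19) holds for the reference chain of [12, 13], whose fluxes are $(n_{ij}+n_{ji})/2\ge c_{ij}$. Its round-trip time is at most $T_0$ by the Dirichlet principle, and at least $\bar T$ by that principle and (5).

The entropy produced per round trip is $\Delta s=\sigma\bar T$. By (19), $\Delta s\ge4z\tanh z$. Define $\zeta\ge0$ by $\Delta s=4\zeta\tanh\zeta$. Then $z\le\zeta$, and

$$1\le\frac{T_0}{\bar T}\le\zeta\coth\zeta,\qquad\Delta s=4\zeta\tanh\zeta. \tag{20}$$

This is the relation between the mean *FPT* and the entropy change that accompanies the passage. The largest acceleration is $1+\Delta s/12+O(\Delta s^2)$ near equilibrium and $\Delta s/4+o(1)$ far from it. By contrast, for a distribution with finite positive variance, (1) shifts the mean by an amount of order $\sqrt\Delta$. For driving that preserves the stationary distribution, $\Delta$ therefore cannot be identified with $\Delta s$.

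The same argument bounds the Laplace transform, which is the nonequilibrium factor of the partition function in [3]. Let $\tau_B$ be the first time the process is in $B$, starting from the stationary distribution. For $\gamma>0$ put

$$Z_\gamma=\mathbb E\left[e^{-\gamma\tau_B};\,X(0)\notin B\right],$$

and let $Z_\gamma^0$ be the same quantity for the reference process.

Attach to every state outside $B$ an auxiliary segment $0\le r\le1$, on which $F=0$ and $\nabla=\partial/\partial r$. Give it the weight $\gamma p(x)\,dx\,dr$ for a diffusion, or $\gamma p_i\,dr$ for a network. Take the free ends of these segments as the set $A$. The chain rule, the Poincaré inequality and (8) remain valid, with the same $\sigma$. Relations (9)–(11) and (13)–(18) used nothing else, so they hold on the enlarged space.

The function $u$ is linear on the added segments. Put $\phi=(u+1)/2$ on the original states. At $\lambda=1$, equation (10) becomes $L\phi=\gamma\phi$ outside $B$, with $\phi=1$ on $B$. Hence $\phi(x)=\mathbb E_xe^{-\gamma\tau_B}$. In (11), take $g=1$ on the original space and $g=1-2r$ on the added segments. This gives $k(1)=\gamma Z_\gamma$, and likewise $k(0)=\gamma Z_\gamma^0$. Consequently, for all $\gamma>0$,

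$$Z_\gamma^0\le Z_\gamma\le Z_\gamma^0\,z_\gamma\coth z_\gamma\le Z_\gamma^0+\frac{\sigma}{12\gamma},\qquad z_\gamma^2=\frac{\sigma}{4\gamma Z_\gamma^0}. \tag{21}$$

## 4. Examples. Drift-diffusion on a ring, activated jumps, one observed coordinate

We first show that (19) cannot be improved. Let $A$ and $B$ be joined by two arcs $0\le s\le1$, both directed from $A$ to $B$. Each arc has the weight $c\,ds$, and the forces on them are $+2z$ and $-2z$. The solutions of (10) at $\lambda=1$ are

$$u_+(s)=\coth z-\frac{e^{z(1-2s)}}{\sinh z},\qquad u_-(s)=-u_+(1-s).$$

On both arcs $u'+Fu=2z\coth z$. From (8) and (11),

$$k=2c\,z\coth z,\qquad k_0=2c,\qquad\sigma=8cz^2. \tag{22}$$

Thus the greatest acceleration allowed by (19) and (20) is attained.

One realization is a particle with constant drift $V$ and diffusion coefficient $D$ on a circle of length $2\ell$, with $A$ and $B$ at opposite points. Here $T_0=\ell^2/D$ and $\sigma=V^2/D$, and (22) is the classical formula $\bar T=(2\ell/V)\tanh(V\ell/2D)$. By (19), no system of any dimension or topology with the same $T_0$ and $\sigma$ is faster.

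Another exact realization is a ring of $2N\ge4$ states, with $c_{ij}=Nc$ and clockwise forces $2z/N$, where $A$ and $B$ are opposite states. On this ring the ratio of the arithmetic mean of the fluxes to $c_{ij}$ is $(z/N)\coth(z/N)$, which tends to 1 as $N\to\infty$. The bound is therefore also optimal for the reference chain of [12, 13].

All intermediate values in (19) occur. Take the discrete ring with a parameter $z'\in[0,z]$. Attach to the state $A$ a cycle through two new states, which produces entropy at the rate $8c(z^2-z'^2)$. On this cycle $h=0$, so it changes neither $k$ nor $k_0$. The total entropy production is again $8cz^2$, while $\bar T/T_0=\tanh z'/z'$ runs through the whole interval. Hence $T_0$ and $\sigma$ determine exactly the interval (19), and no universal formula can determine $\bar T$ itself.

The ring also shows that the function $z_\gamma\coth z_\gamma$ in (21) cannot be lowered. Keep the fluxes of the four-state ring fixed. Give $A$ the probability $1-3\varepsilon$ and each other state the probability $\varepsilon$, and take $\gamma=\varepsilon^{-1/2}$. As $\varepsilon\to0$, the equations $\sum_jn_{ij}(\phi_j-\phi_i)=\gamma p_i\phi_i$ give $\phi\to h$. Then $\gamma Z_\gamma\to\sum_jn_{Aj}h_j=k$, and similarly $\gamma Z_\gamma^0\to k_0$. By (22), the second inequality in (21) becomes an equality in the limit.

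As a second example, consider activated jumps. It is customary to split the force symmetrically, $W_{ij}=W_{ij}^ge^{F_{ij}/2}$. The undriven chain $W^g$ has the fluxes $\sqrt{n_{ij}n_{ji}}$; let $T_g=1/k_g$ be its round-trip time. We show that

$$\frac{T_g}{\bar T}\le\cosh\zeta,\qquad\Delta s=4\zeta\tanh\zeta. \tag{23}$$

We have $\sqrt{n_{ij}n_{ji}}=c_{ij}\,\psi(F_{ij}^2/4)$, where

$$\psi(x)=\frac{\sqrt x}{\sinh\sqrt x}=\prod_{m\ge1}\left(1+\frac{x}{\pi^2m^2}\right)^{-1}.$$

This function is decreasing and log-convex, hence convex. Let $g$, with $0\le g\le1$, minimize the Dirichlet sum of the chain $W^g$. Put

$$m_{ij}=c_{ij}(g_j-g_i)^2,\qquad K=\sum_{\rm links}m_{ij}\ge k_0,\qquad x^2=\frac\sigma{4K}.$$

Since $\sum_{\rm links} m_{ij}F_{ij}^2\le\sigma$, Jensen's inequality gives

$$k_g=\sum_{\rm links}m_{ij}\,\psi(F_{ij}^2/4)\ge K\psi(x^2)=\frac{Kx}{\sinh x}.$$

Relation (19), with $1/K$ in place of $T_0$, gives $k\le Kx\coth x$. Therefore $k/k_g\le\cosh x$ and $\Delta s\ge4x\tanh x$. The latter means $x\le\zeta$, and (23) follows.

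This bound is optimal as well. Take a ring of states $1,2,3,4$ that carries the current $J$, with $A=\{1,2\}$ and $B=\{3,4\}$. Let the force be $2\zeta$ on the two links between the sets and $\varepsilon$ on the other two. Then $k=J\coth\zeta$ and $k_g=J/\sinh\zeta$, while $\sigma\to4J\zeta$ as $\varepsilon\to0$.

Because $\ln\cosh\zeta\le\zeta\tanh\zeta$, relation (23) implies $T_g/\bar T\le e^{\Delta s/4}$. This has the exponential form found in [9]. It involves the entropy per round trip instead of the heat along reactive paths, and it needs no condition on the activity.

As a third example, suppose that only one smooth coordinate $q(X)$ of a diffusion is observed. Let $A=\{q\le a\}$ and $B=\{q\ge b\}$ be sets of the kind allowed in Section 2. The net current along $q$ is zero, so it reveals no dissipation. One can, however, measure the stationary density $P(q)$ and the short-time diffusion coefficient $D(q)$, which is the conditional mean of $|\nabla q|^2$. Assume that both are smooth and positive on $[a,b]$, and form the Kramers–Smoluchowski time

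$$T_q=\int_a^b\frac{dq}{P(q)D(q)}.$$

The trial function equal to $T_q^{-1}\int_a^qdq'/(PD)$ between the sets has $\langle|\nabla g|^2\rangle=1/T_q$. By (6), $T_q\le T_0$, which is the known equilibrium inequality [29]. If the measured $\bar T$ is smaller than $T_q$, then (19) gives

$$\sigma\ge\frac{4x^2}{T_q},\qquad\text{where}\quad\frac{\tanh x}{x}=\frac{\bar T}{T_q}. \tag{24}$$

No larger estimate follows from $\bar T$ and the two profiles on $[a,b]$. To see this, join $A$ and $B$ into a circle by two copies of $[a,b]$, each with density $P/2$ and diffusion coefficient $D(q)$. Let the current $x/T_q$ circulate. The substitution $ds=dq/(T_qPD)$ reduces the two arcs to (22), with $c=1/(2T_q)$ and $z=x$. The data are thus reproduced, and the arcs produce entropy at the rate $4x^2/T_q$. The production inside $A$ and $B$ becomes arbitrarily small when diffusion there is made fast.

## 5. Conclusion

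First, the relation between the mean *FPT* and the change of entropy sought in [3] has been obtained for the physical entropy production. It takes the form of the exact interval (19), or equivalently (20). It holds in any dimension and at any distance from equilibrium, and it does not require the *FPT* distribution.

Second, the limit of control by nonconservative forces is determined. With the stationary distribution and kinetic coefficients fixed, the acceleration grows at most linearly with the entropy per round trip, and the uniformly driven ring is optimal at every level of dissipation. For activated jumps compared at fixed symmetric prefactors, the optimal law is (23). The Laplace transform obeys (21).

Third, an observed passage that is faster than the Kramers–Smoluchowski time implies the dissipation (24). This is the strongest conclusion those data permit.

The following limitations and questions remain.

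- The dynamics is time-independent, the variables are even under time reversal, and the state space is finite or compact. Periodic driving and inertia are not covered.
- The reference system has the stationary distribution of the driven one. The effect of a force on this distribution enters through $T_0$ and is not bounded by $\sigma$.
- Optimality refers to the class of all systems. In a prescribed geometry the attainable acceleration may be smaller.
- The bound (21) is optimal as a function of $z_\gamma$. The exact bound at a prescribed value of $Z_\gamma^0$, and the exact range of the higher moments, are not determined here.

## Appendix A: Network with a trap. Range of the one-way mean *FPT*

Let $\rho$ be the fraction of time during which the last visited of the two sets is $A$. By definition,

$$\bar T_{AB}=\rho\bar T,\qquad\bar T_{BA}=(1-\rho)\bar T,\qquad p(A)\le\rho\le1-p(B). \tag{25}$$

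The reference process has its own fraction $\rho_0$, which lies in the same interval. From (19),

$$p(A)\,T_0\,\frac{\tanh z}{z}\le\bar T_{AB}\le[1-p(B)]\,T_0. \tag{26}$$

In a bistable system the probability $m=1-p(A)-p(B)$ is small compared with $p(A)$ and $p(B)$. Each one-way time then changes by nearly the same factor as $\bar T$.

We show that (19) and (25) exhaust the restrictions on the pair $(\bar T_{AB},\bar T_{BA})$, even when both reference times are known. Fix $T_0$, $\sigma$, and positive $p(A)$, $p(B)$, $m$. Choose any $\bar T$ allowed by (19), and any

$$\rho=p(A)+mr,\qquad\rho_0=p(A)+mr_0,\qquad0<r,\,r_0<1.$$

These data can be approached arbitrarily closely by finite networks.

A network can be specified by balanced fluxes and, independently, by positive probabilities, with $W_{ij}=n_{ij}/p_i$. The values of $\bar T$, $T_0$ and $\sigma$ depend only on the fluxes. Start from the network of Section 4 that realizes the chosen three values, in which $A$ and $B$ are single nonadjacent states. Add a trap state $C$ and the fluxes

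$$n_{AC}=n_{BA}=\varepsilon r,\qquad n_{CA}=n_{AB}=\varepsilon\vartheta,\qquad n_{BC}=\varepsilon(1-r),\qquad n_{CB}=\varepsilon(1-\vartheta),$$

where $0<\vartheta<1$. These fluxes are balanced at every vertex. They form a separate branch between $A$ and $B$, so they change $k$, $k_0$ and $\sigma$ by $O(\varepsilon)$.

Give $C$ the probability $m-\varepsilon$, and share the probability $\varepsilon$ among the other intermediate states. A fraction $r$ of the visits to $C$ comes from $A$, so the network has $\rho=p(A)+mr+O(\varepsilon)$. In the reference process the corresponding fraction of visits is

$$\frac{\Lambda(r,\vartheta)}{\Lambda(r,\vartheta)+\Lambda(1-r,1-\vartheta)},$$

where $\Lambda$ is the logarithmic mean. This expression is continuous in $\vartheta$, and it tends to 0 as $\vartheta\to0$ and to 1 as $\vartheta\to1$. It therefore equals $r_0$ for some $\vartheta$. Letting $\varepsilon\to0$ completes the construction.

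In particular, both ends of (26) are optimal. Driving at a fixed stationary distribution can lengthen the mean *FPT* in one direction, but only by shortening it in the other direction by at least as much.
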